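\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Approximability of Multi-Armed Bandit Problems\\ with Delayed Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely an efficient policy can approach the optimum in a Bayesian bandit with independent arms when every outcome is reported after a fixed delay. Without delays, the discounted problem is solved exactly by the Gittins index. With delays, earlier work gives constant factor approximations over a finite horizon, provided the delays are small.

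We show that a constant factor loss is unavoidable. With a single deterministic delay, both the discounted and the finite horizon optimum are NP-hard to approximate within some absolute constant. For the finite horizon problem this holds with only $\log^* N+O(1)$ rounds of feedback, where $N$ is the input size. We also show that the number of rounds has to grow: when the horizon is any fixed integer multiple of the delay, there is a polynomial time approximation scheme for arbitrary priors.
\end{abstract}

\section{Introduction}

In this paper we ask what a delay in feedback does to the computational complexity of sequential allocation. In the Bayesian Multi-Armed Bandit (MAB) problem, an agent repeatedly plays one of $n$ independent arms of uncertain quality and learns from the outcomes. The joint state space is exponential in $n$. For discounted rewards, the theorem of Gittins~\cite{Gittins} nevertheless gives an optimal policy that is computed one arm at a time.

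That theorem needs each outcome to be known before the next play. Delayed observations have been studied since Anderson~\cite{Anderson}, and Eick~\cite{Eick} showed that they change the structure of optimal policies even for two arms. Guha, Munagala and P\'al~\cite{GMP} asked whether near optimal policies can still be decomposed over the arms and computed efficiently. They gave a constant factor approximation for horizon $T$ and delays $o(T/\log T)$. Guha and Munagala~\cite{GM} sharpened the analysis and listed large delays among their main open questions. Recently Guha~\cite{Guha} showed that the factor tends to $2$ when the largest delay $\delta$ satisfies $\delta\log\delta=o(T)$. To our knowledge no hardness of approximation was known, so an analogue of Gittins' theorem with arbitrarily small loss remained possible. We rule this out.

\subsection{Problem Statement and Motivating Examples}

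There are $n$ arms. Arm $i$ has an unknown reward distribution on $[0,1]$, drawn from a known prior independently of the other arms. Its plays yield i.i.d.\ rewards from this distribution. One arm is played per step, and the reward of the play at step $t$ can be used for decisions from step $t+\delta$ on. Thus $\delta=1$ is the classical problem. We maximize either the expected total reward over a {\bf finite horizon} of $T$ steps, or the expected {\bf discounted} reward with a given factor $\gamma<1$. The optimum is denoted $\OPT$.

Cut time into {\bf rounds} of $\delta$ steps. The plays of a round can depend only on outcomes from earlier rounds. The guarantees above need at least logarithmically many rounds, and applications often have far fewer.

\medskip\noindent{\bf 1. Clinical Trials:} If a response takes six months to observe and enrollment lasts two years, there are four rounds, however many patients are enrolled.

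\medskip\noindent{\bf 2. Advertising Campaigns:} A campaign may have very many candidate advertisements and a low rate of conversions, each reported days after the impression. A month then contains a huge number of plays but only a handful of rounds.

\subsection{Our Results and Techniques}

Let $N$ be the size of the input, which lists the posterior states of each arm as in~\cite{GMP}. We prove two results.

\begin{itemize}
\item In Section~\ref{sec:summary} we prove a structural result, the {\em Summary Theorem}: over a bounded number of stages, the value of a system of independent arms is nearly determined by a bounded number of sums over the arms. We use it to obtain a {\bf polynomial time approximation scheme} for $T=K\delta$, for every fixed integer $K$ and arbitrary priors (Theorem~\ref{thm:ptas}). This case lies in the large delay regime left open in~\cite{GM}.

\item In Section~\ref{sec:hard} we prove our main result. There is an absolute constant $\eps_0>0$ such that it is {\bf NP-hard to approximate} $\OPT$ within a factor $1-\eps_0$, under either objective (Theorem~\ref{thm:hard}). For discounted rewards, delay alone therefore turns a polynomial time problem into one with no approximation scheme, unless $\mathrm{P}=\mathrm{NP}$. For a finite horizon the hardness holds with $T=K\delta$ and $K\le\log^*N+O(1)$.
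\end{itemize}

The iterated logarithm cannot be avoided. Our scheme runs in quasi-polynomial time for $K\le(\log^*N)^{1/4}$. So, unless NP has quasi-polynomial time algorithms, hardness of approximation sets in at $(\log^*N)^{\Theta(1)}$ rounds.

The obstacle to a reduction is that arms interact only by competing for plays. With a constant gap in reward, we can make this competition compare strings of only constant length, whereas a constraint of an NP-hard instance has a name of $\Theta(\log N)$ bits. Our main technical idea is to let the rounds of feedback carry out an interactive hashing protocol that closes this gap. Some arms (verifiers) reveal a random constraint and then a sequence of ever shorter hashes of it. Other arms (provers) carry labels and guess the same sequence. A policy commits to a labeling simply by choosing which provers to play. Most arms turn out to be worthless in each round, and this forces the few valuable ones to reveal exactly one hash per round. The policy therefore cannot look at a verifier's next hash before it chooses the provers to compare with it.

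We have not optimized $\eps_0$, which is very small. The hard instances have low reward rates and polynomially many reward values. The reduction says nothing about Bernoulli arms or about the finite horizon problem without delays. The approximation scheme is of theoretical interest only, since its exponent is a tower.

\subsection{Other Related Work}

Without delays, constant factor approximations for finite horizon bandits appear in~\cite{GMP,GM,Ma}. A delayed arm is a special restless arm, and Caro and Yoo~\cite{CY} study index policies from this point of view. General restless bandits are PSPACE-hard~\cite{PT}, but that proof uses freely chosen transitions and rewards, which i.i.d.\ sampling does not provide. Prior-free regret bounds for delayed and batched feedback~\cite{JGS,PRCS} use a different benchmark. Che and Namkoong~\cite{CN} develop computational methods for Bayesian experiments with few batches.

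We borrow several tools. Shrinking a message by $\log^*$ rounds of polynomial hashing comes from the authentication protocols of Gemmell and Naor~\cite{GN} and of Naor, Segev and Smith~\cite{NSS}. We use Shamir's secret sharing~\cite{Shamir} to make information arrive at a threshold. Dynamic programming over rounded additive signatures is standard in stochastic optimization~\cite{BGK,FLX}, and Li and Deshpande~\cite{LD} use exponentials to make expectations factor over independent items.

\section{Preliminaries}

\noindent{\bf Input.} Each arm is given by its finite graph of posterior states, with the possible rewards, their probabilities and the resulting transitions at each state. The numbers $\delta$ and $T$ are in unary. We write $\mu_i$ for the unknown mean of arm $i$. We do not use the per-arm budgets of~\cite{GMP}, so our hardness result also applies to their more general model.

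\medskip\noindent{\bf Policies.} A policy may randomize. It may also idle, since it can play any arm and ignore the outcome. It is {\em efficient} if it computes each decision in time polynomial in $N$ and the current step. If it plays arm $A_t$ at step $t$, its expected reward at that step is $\E[\mu_{A_t}]$. Given the outcomes seen so far, the arms remain independent, and the posterior of an arm depends only on its own outcomes.

\medskip\noindent{\bf Label Cover.} An instance is a bipartite graph with edge set $E$ and no isolated vertices, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling satisfies $e=(u,v)$ if $\pi_e$ sends the label of the left vertex $u$ to the label of the right vertex $v$. We use the following consequence of the PCP theorem~\cite{ALMSS} and parallel repetition~\cite{Raz}. {\em There is a constant $c_0$ such that for every fixed $s\in(0,1/2)$ it is NP-hard to distinguish satisfiable instances from those in which no labeling satisfies more than an $s$ fraction of the edges, even when $|\Sigma|\le s^{-c_0}$.}

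\medskip\noindent{\bf The Shapley--Folkman Lemma}~\cite{Starr}. For sets $C_i\subseteq\mathbb R^d$, each point in the convex hull of $\sum_iC_i$ is a sum of points $v_i\in\mathrm{conv}(C_i)$, with $v_i\in C_i$ for all but at most $d$ indices.

\medskip\noindent We write $y^+=\max(y,0)$ and $y^-=\max(-y,0)$, and $\|\cdot\|$ is the maximum norm.

\section{The Summary Theorem}\label{sec:summary}

Suppose each arm $i$ has polynomially many local states $x_i$ and local actions $a_i$. Under the action $a=(a_1,\dots,a_n)$, the state $x=(x_1,\dots,x_n)$ moves to a random state $x'$. The coordinates $x_i'$ are independent, and the law of $x_i'$ is a tabulated function of $(x_i,a_i)$. Below, a {\em constant} is a number that does not depend on the instance.

\begin{definition}
A {\em summary} of dimension $d$ is a map $S(x)=\min\{1,\sum_if_i(x_i)\}$, where $f_i(x_i)\in[0,1]^d$ and the minimum is taken in each coordinate. A function $U$ with values in $[0,B]$, for a constant $B$, is {\em tame} if for every $\eps>0$ there are constants $d$ and $\kappa>0$ and a summary of dimension $d$, with tables $f_i$ computable in polynomial time, such that
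\[\|S(x)-S(y)\|\le\kappa\quad\Longrightarrow\quad|U(x)-U(y)|\le\eps .\]
For a function of $(x,a)$ we treat $(x_i,a_i)$ as the local state.
\end{definition}

We take $1/\kappa$ to be an integer. It suffices to compute real tables to precision $\kappa/4n$, at the cost of halving $\kappa$. By concatenating summaries, a Lipschitz function of constantly many tame functions is tame.

\begin{theorem}[The Summary Theorem]\label{thm:summary}
Let $U(x)$ and $G(x,a)$ be tame. Then:
\begin{enumerate}
\item[(i)] $\E\,U(x')$ is a tame function of $(x,a)$.
\item[(ii)] $\max_aG(x,a)$ is a tame function of $x$.
\item[(iii)] For fixed $\eps$, the expectation in (i) and a maximizer in (ii) can be found to within $\eps$ in polynomial time, using polynomially many evaluations of $U$ or $G$.
\end{enumerate}
The new constants $d$ and $1/\kappa$ are bounded by a fixed number of exponentials in the old constants and $1/\eps$.
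\end{theorem}

\begin{proof}
(i) Take the summary of $U$ for error $\eps$, and let $Z(x)=\exp(-\sum_if_i(x_i))$ in each coordinate. Then $\|S(x)-S(y)\|\le e\|Z(x)-Z(y)\|$. Hence the function
\[\psi(z)=\min_y\{U(y)+(eB/\kappa)\|z-Z(y)\|\}\]
satisfies $U(x)-\eps\le\psi(Z(x))\le U(x)$. It is bounded and Lipschitz on $[0,1]^d$, so it is within $\eps$ of a Bernstein polynomial whose degree and coefficients are bounded by constants. By independence, the expectation of a monomial in $Z(x')$ has the form $\exp(-\sum_ig_i(x_i,a_i))$ with $g_i\ge0$. For any $\Lambda$, this is within $e^{-\Lambda}$ of a $\Lambda$-Lipschitz function of $\min\{1,\sum_ig_i/\Lambda\}$. For a large constant $\Lambda$, these capped sums, one per monomial, form a summary with error $5\eps$.

\smallskip
(ii) Take the summary $S$ of $G$ for error $\eps$. We build a summary of $x$ with the following property: if $x$ and $y$ have close summaries, then for every $a$ there is an $a'$ with $\|S(x,a)-S(y,a')\|\le\kappa$. This implies (ii).

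Let $\lambda=\kappa/10d$. Consider a set $I\subseteq[d]$ and a scale $\tau\in\{2^{-r}\lambda:1\le r\le2d/\lambda\}$. Let $A_i(x_i)$ be the set of nonnegative vectors obtained from some $f_i(x_i,a_i)$ by lowering coordinates in $I$. Partition space into half-open cubes of side $\tau$, called cells. A vector is {\em small} if it lies in $[0,\tau)^d$, and {\em large} otherwise. The {\em shape} of arm $i$ is the set of cells that meet $A_i(x_i)$. For $\theta\in[-1,1]^d$, let $h_\theta(x_i)$ be the supremum of $\ip\theta v$ over small $v\in A_i(x_i)$, or $0$ if there is no such $v$. For every pair $(I,\tau)$ the new summary records, after rescaling:
\begin{itemize}
\item the number of arms of each shape, capped at $1/\tau$;
\item the sums $\sum_ih_\theta(x_i)^+$ and $\sum_ih_\theta(x_i)^-$, capped at $5d$, for each $\theta\in[-1,1]^d\cap\lambda\mathbb Z^d$.
\end{itemize}
Suppose that for $x$ and $y$ the capped counts are equal and the capped sums differ by at most $\lambda$.

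Fix $a$, let $s=S(x,a)$, and let $I$ be the set of coordinates where $s$ equals $1$. Choose $v_i\in A_i(x_i)$ with $\sum_iv_i=s$. Summing over the scales gives $\sum_\tau\tau\cdot|\{i:\|v_i\|\ge\tau\}|\le2\sum_i\|v_i\|\le2d$. So at some scale $\tau$, at most $\lambda/\tau$ of the $v_i$ are large. Fix this $\tau$.

To each arm with large $v_i$, assign a distinct arm that has the same shape in $y$, and give it a vector in the cell of $v_i$. The counts permit this, and the sum of these vectors changes by at most $\lambda$. Let $R$ be the set of unassigned arms. Each of them has a small vector in $y$. Indeed, if a shape has no small vector, then all arms of that shape in $x$ have large $v_i$. Their number is then below the cap, so all arms of that shape in $y$ were assigned.

Let $s'$ be the sum of the small $v_i$. Since $|h_\theta|\le d\tau$, any $\lambda/\tau$ arms contribute at most $d\lambda$ to $\sum_i|h_\theta|$. Thus for $\theta$ in the grid,
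\[\sum_ih_\theta(x_i)\ge\ip\theta{s'}-d\lambda,\qquad\sum_ih_\theta(x_i)^-\le2d .\]
The capped sums give $\sum_ih_\theta(y_i)\ge\min\{\sum_ih_\theta(x_i),3d\}-2\lambda$, and hence $\sum_{i\in R}h_\theta(y_i)\ge\ip\theta{s'}-4d\lambda$. All vectors are nonnegative, so $h_\theta$ is monotone in $\theta$. Rounding down to the grid, we obtain
\[\sum_{i\in R}h_\theta(y_i)\ge\ip\theta{s'}-5d\lambda\qquad\text{for all }\theta\in[-1,1]^d .\]
The left side is the support function of the set $C$ of sums of one small vector from each arm in $R$. By duality, $s'$ is within $\ell_1$ distance $5d\lambda$ of $\mathrm{conv}(C)$. By the Shapley--Folkman lemma, each point of $\mathrm{conv}(C)$ is within $d\tau$ of $C$. So there are vectors in the sets $A_i(y_i)$ whose sum is within $8d\lambda<\kappa$ of $s$. Let $a'$ consist of the actions that produce them. Undoing the lowering and capping at $1$ can only bring the sum closer to $s$, since $s$ equals $1$ on $I$.

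\smallskip
(iii) Round the tables down to multiples of $\kappa/n$. The rounded summary has at most $(n/\kappa+1)^d$ values, and points with the same value have true summaries within $\kappa$. Dynamic programming over the arms finds one action for each attainable value, and we evaluate $G$ at these actions. The same program finds the distribution of the rounded summary of $x'$ and one state for each value, and we evaluate $U$ at these states.
\end{proof}

\subsection{Delayed Feedback with a Constant Number of Rounds}

\begin{theorem}\label{thm:ptas}
For every fixed integer $K$ and $\eps>0$, there is a deterministic efficient policy with expected reward at least $(1-\eps)\OPT$ on all instances with $T=K\delta$.
\end{theorem}

To apply the Summary Theorem we need a bounded number of stages, a continuous dependence on the number of plays, and bounded values. We arrange these in turn. The first lemma lets us give up a few steps at the end. It uses the reward accounting and the random subsampling of arms from~\cite{GMP}.

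\begin{lemma}\label{lem:rate}
If $T=K\delta$, no policy has expected reward above $36K\cdot\OPT/\delta$ at any step $t\le T$.
\end{lemma}
\begin{proof}
Fix a policy, and let $N_i$ count its plays of arm $i$ before step $t$. Call $i$ {\em heavy} if $N_i>\delta/4$. Then $\E[\mu_{A_t};A_t\text{ heavy}]\le(4/\delta)\sum_i\E[\mu_iN_i]\le4\,\OPT/\delta$.

Now mark each arm independently with probability $1/8K$. A second policy simulates the first up to step $t$, with real plays for marked arms and privately sampled copies for the others. For each of the first $K-1$ rounds it makes that round's real plays consecutively and waits for their outcomes. It then knows $A_t$ and plays it until the horizon. The marks are independent of the simulated run. Given a run in which $A_t$ is not heavy, $A_t$ is marked with probability $1/8K$. Independently, by Markov's inequality, the other marked arms have at most $\delta/4$ plays with probability at least $1/2$. In that case at least $\delta/2$ steps remain for $A_t$. So $\OPT\ge(\delta/32K)\,\E[\mu_{A_t};A_t\text{ not heavy}]$.
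\end{proof}

\noindent{\bf Slots.} Let $J=\lceil216K^2/\eps\rceil$. If $\delta<4J^2$, then $T$ is constant and exhaustive search is efficient. Otherwise put
\[T'=T-\lceil2T/J\rceil,\quad w=J\lfloor\delta/4J^2\rfloor,\quad w'=(1+1/J)w,\quad\ell=\lfloor\delta/w\rfloor,\quad H=\lceil T'/w\rceil\le8JK .\]
In the {\em slotted problem} there are $H$ slots. In each slot we choose at once how many plays $a_i\in\{0,\dots,w'\}$ to give each arm. Outcomes from slot $t$ are seen at the start of slot $t+\ell$. The local state $x_i$ consists of the posterior and the numbers of plays in the pending slots, so it takes polynomially many values. The reward of a slot is $r(x,a)=\sum_ia_im(x_i)$, where $m$ is the posterior mean.

Let $V_t(x)$ be the optimum from slot $t$ on, when $\sum_ia_i\le w$ in every slot. Every real policy with horizon $T'$ is feasible here. By Lemma~\ref{lem:rate}, at the initial state
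\begin{equation}\label{eq:slot}
V_1\ge\OPT-(3T/J)\cdot36K\cdot\OPT/\delta\ge(1-\eps/2)\OPT .
\end{equation}
Conversely, a slotted policy with $\sum_ia_i\le w'$ can be run in the real problem by giving $w'$ steps to each slot. Outcomes arrive in time because $\ell\ge4J$ implies $(\ell-1)w'\ge(\ell+1)w>\delta$. The policy finishes in time because $Hw'\le(T'+w)(1+1/J)\le T$.

\medskip\noindent{\bf A bounded recursion.} Rare states of very high value may carry much of the reward. We account for them one arm at a time. Let $Y_{t,i}=(H+1-t)\,w\,m(x_i)$ be the value of arm $i$ alone, and let $Y_t=\max_iY_{t,i}$. Fix a unit of reward, to be chosen later. Put $\eta=\eps/20H$, $B_1=1$ and $B_{t+1}=216B_t^3/\eta^2$. Let $\varphi(a)$ be $1$ if $\sum_ia_i\le w$, be $0$ if $\sum_ia_i\ge w'$, and be linear in $\sum_ia_i$ in between. Define $U_{H+1}=0$ and $U_t(x)=\max_aG_t(x,a)$, where
\[G_t(x,a)=\varphi(a)\min\Big\{B_t,\ r(x,a)+\E\,U_{t+1}(x')+\sum_i\E(Y_{t+1,i}-B_{t+1})^+\Big\}.\]

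\begin{lemma}\label{lem:lower}
$U_t\ge\min\{V_t,B_t\}-(H+1-t)\eta$.
\end{lemma}
\begin{proof}
Fix $x$ and an action that is optimal for $V_t(x)$. Write $V=V_{t+1}(x')$, $Y=Y_{t+1}(x')$, $B=B_t$, $B'=B_{t+1}$ and $Q=\E\min\{V,B'\}+\E(Y-B')^+$. By backward induction it suffices to show that $Q\ge B$ or $Q\ge\E V-\eta$. Assume $Q<B$. Since $Y\le V$, we have $\E Y\le Q<B$.

For a set $I$ of arms, let $V(I)$ be the optimum at $x'$ using only those arms. This set function is monotone. It is subadditive, because a policy can simulate the arms it lacks. We split at a first passage, as in the inequality of Hoffmann-J{\o}rgensen~\cite{HJ}. For $u>0$, let $k$ be the first index with $V(\{1,\dots,k\})>u$. Put $Z=V(\{k+1,\dots,n\})$, or $Z=0$ if there is no such $k$. Subadditivity and independence give
\[V\le u+Y+Z,\qquad\E Z\le\Pr[V>u]\cdot\E V .\]
For $u=2B$ we have $\Pr[V>u]\le Q/2B\le1/2$, and so $\E V\le6B$. For $u=72B^2/\eta$, Markov's inequality then gives $\E Z\le\eta/2$. Therefore
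\[\E V-Q=\E(V-B')^+-\E(Y-B')^+\le\E Z+u\Pr[Y>B'-u]\le\frac\eta2+\frac{uB}{B'-u}\le\eta .\qedhere\]
\end{proof}

\noindent{\bf The policy.} In slot $t$, if $Y_t>B_t$, play the arm that attains $Y_t$ exactly $w$ times in every remaining slot. Otherwise choose an action with $G_t(x,a)\ge U_t(x)-\eta$. We may assume $\sum_ia_i\le w'$, since an action with $\varphi(a)=0$ can be replaced by idling. Let $P_t(x)$ be the value of this policy started in slot $t$.

\begin{lemma}\label{lem:upper}
$P_t\ge U_t+(Y_t-B_t)^+-2(H+1-t)\eta$.
\end{lemma}
\begin{proof}
If $Y_t>B_t$, then $P_t=Y_t$, and the bound holds because $U_t\le B_t$. Otherwise let $p=\Pr[Y_{t+1}>B_{t+1}]$ under the chosen action $a$. If $p\ge B_t/B_{t+1}$, then $P_t\ge pB_{t+1}\ge U_t$. If not, then $pB_t\le\eta$. By independence,
\[\E(Y_{t+1}-B_{t+1})^+\ge(1-p)\sum_i\E(Y_{t+1,i}-B_{t+1})^+ .\]
Backward induction now gives $P_t\ge(1-p)G_t(x,a)-2(H-t)\eta\ge U_t-2(H+1-t)\eta$.
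\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
The function $G_t$ is a Lipschitz function of $\E\,U_{t+1}(x')$ and of two capped sums over the arms. By Theorem~\ref{thm:summary} and backward induction, every $G_t$ and $U_t$ is tame. Applying part (iii) recursively to depth $H$, with sufficiently small constant errors, we find the actions of the policy and an estimate $\widetilde U_1$ within $\eta$ of $U_1$ in polynomial time.

By Lemma~\ref{lem:upper}, the policy earns at least $\widetilde U_1-(2H+1)\eta$ units. At the initial state $Y_1\le V_1\le nY_1$. We try the units $2^kY_1$ for $0\le k\le\lceil\log_2n\rceil$ and keep the one with the best guarantee. One of these units lies in $[V_1,2V_1]$, and by Lemma~\ref{lem:lower} its guarantee is at least $(1-10H\eta)V_1=(1-\eps/2)V_1$. Now apply~\eqref{eq:slot}.
\end{proof}

Each slot adds a fixed number of exponentials to the constants, so the exponent of the running time is a tower of height $O(H)=O(K^3/\eps)$. For fixed $\eps$ and $K\le(\log^*N)^{1/4}$ this height is $o(\log^*N)$, and the running time is $N^{O(\log N)}$.

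\section{Hardness of Multi-armed Bandits with Delayed Feedback}\label{sec:hard}

This section does not depend on Section~\ref{sec:summary} and has its own notation.

\begin{theorem}\label{thm:hard}
There is an absolute constant $\eps_0>0$ such that, for both the discounted and the finite horizon objective, it is NP-hard to approximate $\OPT$ within a factor $1-\eps_0$. No efficient policy earns $(1-\eps_0)\OPT$ on all instances unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For the finite horizon objective this holds with $T=K\delta$ for an integer $K\le\log^*N+O(1)$.
\end{theorem}

Let $M$ be a large constant power of $4$, to be fixed at the end. The constants hidden in $O(\cdot)$ in our error bounds do not depend on $M$. We reduce from Label Cover with soundness $s=M^{-12}$, and call its two cases YES and NO.

We first design three random means whose expected maximum tests whether short strings agree (Step 1). We then build arms that shorten the name of an edge, one round at a time (Step 2). In the YES case a policy can find three arms that agree (Step 3), and in the NO case it cannot (Step 4). Until then it is convenient to let a play of arm $i$ earn $\mu_i$ unobserved and return a separate i.i.d.\ {\em signal}. Finally we encode the signals in the rewards and compute the gap (Step 5).

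\subsection{Step 1: Testing Agreement by a Maximum}

Choose $b=O(\log M)$ with $2^b\ge\max\{M^{48},|\Sigma|\}$. For $z\in\{0,1\}^b$, let $c(z)\in\{0,1\}^{2b}$ be $z$ followed by its complement. There are three {\em roles}. An arm with strings $z,\beta\in\{0,1\}^b$ gets a vector in $\{-1,0,1\}^{6b}$ according to its role:
\[\text{verifier: }(c(z),c(z),0),\qquad\text{left prover: }(-c(z),0,c(\beta)),\qquad\text{right prover: }(0,-c(z),-c(\beta)).\]
Three arms are {\em consistent} if they have the three different roles, all have the same $z$, and the two provers have the same $\beta$. The inner product of any two of these vectors is an integer that is at least $-b$. All three inner products of a triple equal $-b$ exactly when the triple is consistent.

\begin{lemma}\label{lem:gadget}
For each such vector $v$ there is a distribution $\nu_v$ on $[0,1]$ with mean $3/8$, and there are numbers $W_0,\dots,W_3$ and $\Delta=\Theta(b^{-3})$, with the following properties. Take $r\le3$ arms with vectors $v^1,\dots,v^r$, let $X_l\sim\nu_{v^l}$ be independent, and put $W=\E\max\{3/8,X_1,\dots,X_r\}$.
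\begin{enumerate}
\item[(i)] $W\le W_k$ for every $k$ with $r\le k\le3$.
\item[(ii)] $W=W_r$ if the arms are distinct members of a consistent triple.
\item[(iii)] $W\le W_3-\Delta$ unless $r=3$ and the arms are consistent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=48b$, $\kappa=1/(12(L+1))$ and $G_t=\frac12+\frac t{2(L+1)}$. Form $g\in\mathbb Z^L$ by writing the coordinates of $v$ forwards and then backwards, and replacing each entry $y$ by the block $y\cdot(1,-3,3,-1)$. The distribution function of $\nu_v$ equals $1/2$ on $[0,1/2)$. It equals $G_t+\kappa g_t$ on the $t$-th of $L$ equal half-open subintervals of $[1/2,1)$, and $1$ at $1$. It is monotone, because $G_{t+1}-G_t=6\kappa$ and $|g_{t+1}-g_t|\le6$, where $g_0=g_{L+1}=0$.

The pattern $(1,-3,3,-1)$ is orthogonal to all polynomials of degree at most $2$. Since the $G_t$ average to $3/4$, the mean of $\nu_v$ is $3/8$. Also
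\[W=1-\frac{2^{-r}}8-\frac1{2L}\sum_{t=1}^L\prod_{l=1}^r(G_t+\kappa g^l_t).\]
Expand the product. The terms with one factor $g$ sum to zero by orthogonality. The terms with three such factors sum to zero because $1-27+27-1=0$. For two factors, $\sum_tg^l_tg^{l'}_t=40\ip{v^l}{v^{l'}}$. The sequence $g^l_tg^{l'}_t$ is a palindrome and $G_t+G_{L+1-t}=3/2$, so $\sum_tG_tg^l_tg^{l'}_t=30\ip{v^l}{v^{l'}}$. Hence, for numbers $W_r$ that do not depend on the vectors,
\[W=W_r-\Delta_r\sum_{l<l'}\big(\ip{v^l}{v^{l'}}+b\big),\qquad\Delta_2=\frac{20\kappa^2}L,\quad\Delta_3=\frac{15\kappa^2}L,\]
where the sum is empty for $r\le1$. Put $\Delta=\Delta_3$. This proves (ii), as well as (i) for $k=r$ and (iii) for $r=3$. In the remaining cases add further arms, which can only increase $W$. For (iii), add them so that some role is repeated.
\end{proof}

\subsection{Step 2: Verifiers and Provers}

\noindent{\bf Parameters.} Let $q_1=M^{24}$ and $q_{j+1}=2^{\sqrt{q_j}}$. These are powers of $4$. Let $h\ge2$ be least with $q_h\ge|E|$. Then $h\le\log^*|E|+O(1)$ and $q_{h-1}\le\max\{q_1,|E|\}$. Write $Q_j=q_1\cdots q_j$ and $\Phi_j=F_1\cdots F_j$, with $Q_0=\Phi_0=1$, where we define recursively
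\[\sigma_0=4M^3,\qquad F_j=M^j\sigma_{j-1}\quad(1\le j\le h),\qquad\sigma_j=2^jM^5Q_j\Phi_j\quad(1\le j<h).\]
Finally put
\[\sigma_h=M^3|E|Q_{h-1},\qquad\delta=\sigma_h\Phi_h,\qquad\rho_j=\sigma_j\Phi_j/\delta,\qquad T=(h+2)\delta .\]
Then $\rho_0<\dots<\rho_h=1$, and each $1/\rho_j$ is an integer. In the construction, only a $1/F_j$ fraction of the arms remain useful after stage $j$. One round of plays is enough to take about $\sigma_j$ ultimately useful arms through that stage.

\begin{claim}\label{cl:par}
For $1\le j<h$ we have $4^jM^7Q_{j-1}\Phi_j\le\sqrt{q_j}$. Moreover $\delta\le|E|\,q_{h-1}^4$.
\end{claim}
\begin{proof}
For $j=1$ the left side is $16M^{11}\le M^{12}$. If the bound holds for $j$, then $\sigma_j\le q_j^{3/2}$ and $M^{j+1}\le M\Phi_j\le\sqrt{q_j}$, so $F_{j+1}\le q_j^2$. The left side for $j+1$ is therefore at most $4q_j^{7/2}\le2^{\sqrt{q_j}/2}=\sqrt{q_{j+1}}$. The same estimates for $j=h-1$ bound $\delta$.
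\end{proof}

\noindent{\bf The arms.} There are $M\Phi_h$ verifiers. For each vertex $u$ and label $\alpha$ there are $M\deg(u)Q_{h-1}\Phi_h$ provers of type $(u,\alpha)$. They are left or right provers according to the side of $u$. The prior of each arm draws the following hidden variables.
\begin{enumerate}
\item {\em An edge} $z_{h-1}=e$. It is uniform in $E$ for a verifier, and uniform among the edges at $u$ for a prover of type $(u,\alpha)$. A left prover has $\beta=\pi_e(\alpha)$, and a right prover has $\beta=\alpha$.

\item {\em Tags} $z_{h-2},\dots,z_0$. For $j=h-1,\dots,1$, choose $x\in\F_{q_j}$ uniformly and set $z_{j-1}=(x,P_{z_j}(x))$. Here $z\mapsto P_z$ is a fixed injection, common to all arms, into the polynomials of degree less than $\sqrt{q_j}$ over $\F_{q_j}$. It exists because $z_j$ takes at most $q_{j+1}^2\le q_j^{\sqrt{q_j}}$ values. We also count the edge as a tag.

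\item {\em Survival bits} $c_h,\dots,c_1$, independent, with $\Pr[c_j=1]=1/F_j$. The arm is {\em alive at level $j$} if $c_h=\dots=c_{j+1}=1$. It is a {\em survivor} if it is alive at level $0$.

\item {\em A value} $X\sim\nu_v$, where $v$ is the vector of Step 1 for the arm's role and the strings $z=z_0$ and $\beta$. The mean of the arm is $\mu=X$ if it is a survivor, and $\mu=0$ otherwise.

\item {\em A polynomial} $f$ of degree less than $D=M^3$ over $\F_{M^7}$, uniform subject to $f(0)$ encoding $X$. A {\em share} is a pair $(x,f(x))$ with $x\ne0$.
\end{enumerate}
Any $D$ distinct shares determine $X$, and fewer give no information about it. An arm is {\em resolved} once $D$ distinct shares have been seen.

\medskip\noindent{\bf The signals.} Each play independently draws a {\em depth} $\ell\in\{-1,0,\dots,h-1\}$, with $\Pr[\ell<j]=\rho_j$. The signal consists of $\ell$ and all pairs $(z_j,c_{j+1})$ with $\max\{\ell,0\}\le j<h$. If $\ell=-1$, it also contains a uniformly random share. Given the hidden variables, the signals of an arm are i.i.d.

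The {\em level} of an arm is the least depth drawn in its plays so far, or $h$ if there are none. Two facts are immediate. Given its signals, an arm at level $j\ge0$ is a survivor with probability at most $1/\Phi_j$, and its unrevealed random choices have their prior law. An unresolved arm has posterior mean at most $3/8$.

\medskip\noindent{\bf The rounds.} We number the first $h+2$ rounds downwards, as $h,h-1,\dots,0,-1$. Let $t_0=h\delta$ be the last step of round $1$. Divide round $-1$ into quarters numbered $0,1,2,3$. Define a target reward $p(t)$ for $t_0<t\le T$: it is $3/8$ in round $0$, and $W_k$ in quarter $k$ of round $-1$. For a given policy, let $R_t=\E[\mu_{A_t}]$.

\subsection{Step 3: A Policy from a Satisfying Labeling}

\begin{lemma}\label{lem:yes}
In the YES case, some policy satisfies $\sum_{t_0<t\le T}(p(t)-R_t)^+=O(\delta/M)$.
\end{lemma}
\begin{proof}
Fix a satisfying labeling. Call a prover of type $(u,\alpha)$ {\em honest} if $\alpha$ is the label of $u$. The policy screens the arms in stages $h,\dots,1$. In each stage it makes the following plays consecutively and then waits for their outcomes.
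\begin{itemize}
\item In stage $h$, it plays every verifier and every honest prover once.
\item In stage $j<h$, it selects the verifiers known to be alive at level $j$. It also selects the honest provers known to be alive at level $j$ whose tags $z_{h-1},\dots,z_j$ equal those of a selected verifier. It plays each selected arm $jM/\rho_j$ times.
\end{itemize}

Stage $h$ makes at most $3M|E|Q_{h-1}\Phi_h=3\delta/M^2$ plays. The expected number of verifiers alive at level $j$ is $M\Phi_j$. Fix a verifier, its hidden variables, and an endpoint $u$ of its edge. The number of honest provers at $u$ that are alive at level $j$ and have the verifier's tags down to $z_j$ is binomial, with mean
\begin{equation}\label{eq:match}
M\deg(u)Q_{h-1}\Phi_h\cdot\frac1{\deg(u)}\cdot\frac{Q_j}{Q_{h-1}}\cdot\frac{\Phi_j}{\Phi_h}=MQ_j\Phi_j .
\end{equation}
So stage $j<h$ makes at most $3M^2Q_j\Phi_j^2\cdot jM/\rho_j=3j2^{-j}\delta/M^2$ plays in expectation. The total over all stages is at most $9\delta/M^2$. By Markov's inequality, screening ends by step $t_0+\delta/M$, except with probability $9/M$.

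Some verifier is a survivor, except with probability $e^{-M}$. Take the first one. By~\eqref{eq:match} with $j=0$, except with probability $O(1/M)$, each endpoint of its edge has at least two honest surviving provers with all of its tags. The labeling satisfies the edge, so we have a consistent triple of survivors and one spare survivor. These four arms are chosen from the hidden variables alone. Each of them, if selected in stage $j$, draws a depth below $j$ there, except with probability $e^{-jM}$. So with probability $1-O(1/M)$, by step $t_0+\delta/M$ the policy knows a consistent triple of survivors and a spare. It picks such arms without looking at any shares. Their values are then independent, with laws $\nu_v$.

Starting after step $t_0+\delta/M$, the policy plays the three consistent arms in turn, for $(1+2/M)\delta/4$ steps each. After that it always plays the arm of highest posterior mean among the spare and the arms resolved by these three blocks, ignoring all other signals.

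Since $\rho_0=4D/\delta$, the number of shares in a block has mean $(1+2/M)D$ and variance at most $2D$. By Chebyshev's inequality it lies in $[D,2D]$, except with probability $O(M^2/D)=O(1/M)$. These shares are distinct, except with probability $O(D^2/M^7)=O(1/M)$. The outcomes of the $k$-th block arrive within $3\delta/M$ steps of the start of quarter $k$. By Lemma~\ref{lem:gadget}(ii), $R_t\ge p(t)-O(1/M)$ at all but $O(\delta/M)$ of the steps $t_0<t\le T$.
\end{proof}

\subsection{Step 4: Forcing the Schedule and Bounding Every Policy}

Fix an arbitrary policy. We condition on its coins and treat it as deterministic. Let $\mathcal H_j$ consist of the signals of all plays made before round $j$, whether or not they have arrived. The plays of round $j$ are determined by $\mathcal H_j$. We first show that a survivor can neither get ahead of schedule nor catch up after falling behind.

\begin{definition}
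Consider a play in round $j\ge0$ on an arm whose level at the start of the round is $a\ge j$. The play is a {\em jump} if the arm is a survivor, the depth $\ell$ is less than $j$, and $(a,\ell)\ne(j,j-1)$.
\end{definition}

\begin{lemma}\label{lem:jump}
Round $j\ge1$ contains a jump with probability at most $M^{-j}$, and round $0$ with probability at most $1/M$. If there is no jump before round $j\ge0$, then every survivor starts round $j$ at level at least $j$. In that case, a survivor that starts round $j$ at level exactly $j$ started every round $i\ge j$ at level $i$.
\end{lemma}
\begin{proof}
Condition on $\mathcal H_j$ and consider one play. If $a=j\ge1$, it is a jump with probability at most $\rho_{j-1}/\Phi_j=M^{-j}/\delta$. If $a=j=0$, it cannot be a jump. If $a>j$, the probability is at most $\rho_j/\Phi_{j+1}=M^{-j-1}/\delta$. Sum over the at most $\delta$ plays of the round.

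The rest follows by downward induction on $j$. All arms start round $h$ at level $h$. If there is no jump in round $j$, a survivor that starts it at level at least $j$ can end it below level $j$ only by moving from $j$ to $j-1$.
\end{proof}

\begin{definition}
A {\em collision} in round $j$, where $1\le j<h$, consists of a surviving verifier and a surviving prover with the following properties: both start the round at level $j$, the prover draws a depth below $j$ in the round, their tags $z_j$ differ, and their tags $z_{j-1}$ agree.
\end{definition}

\begin{lemma}\label{lem:coll}
The probability that some round contains a collision is at most $1/M$.
\end{lemma}
\begin{proof}
Condition on $\mathcal H_j$. This fixes the plays of round $j$ and the tags $z_j$ of all arms at level $j$. For those arms, the next evaluation points and the remaining survival bits still have their independent prior laws. Two different tags hash to the same tag only if both arms choose the same point and the two polynomials agree there. This has probability at most $\sqrt{q_j}/q_j^2$.

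Each of the at most $\delta$ plays on provers at level $j$ is a play on a survivor with depth below $j$ with probability at most $\rho_j/\Phi_j$. Sum over these plays and over the verifiers, and then average over $\mathcal H_j$. The expected number of surviving verifiers is $M$, so the expected number of collisions in round $j$ is at most
\[M\cdot\frac{\delta\rho_j}{\Phi_j}\cdot q_j^{-3/2}=\frac{2^jM^6Q_{j-1}\Phi_j}{\sqrt{q_j}}\le\frac{2^{-j}}M,\]
by Claim~\ref{cl:par}. Sum over $j$.
\end{proof}

\begin{lemma}\label{lem:triple}
In the NO case, the probability that three consistent survivors start round $0$ at level $0$ is $O(1/M)$.
\end{lemma}
\begin{proof}
Suppose there is such a triple, and there is no jump and no collision. By Lemma~\ref{lem:jump}, all three arms were played in round $h$ and went down one level in each round. They have the same $z_0$. Since there is no collision, they have the same $z_1$, then the same $z_2$, and so on up to the edge. So it suffices to bound the probability that some surviving verifier shares all its tags with a surviving left prover and a surviving right prover that have the same $\beta$ and were played in round $h$.

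The plays of round $h$ are fixed in advance. Let $y_{u,\alpha}$ be the number of provers of type $(u,\alpha)$ played in that round, divided by $\deg(u)Q_{h-1}\Phi_h$. Let $y_u=\sum_\alpha y_{u,\alpha}$. The round has at most $\delta$ plays, so
\[\sum_{(u,v)\in E}(y_u+y_v)\le\frac\delta{Q_{h-1}\Phi_h}=M^3|E| .\]
Call the edge $(u,v)$ {\em light} if $y_u+y_v\le M^5$. All but an $M^{-2}$ fraction of the edges are light.

Fix a verifier and its hidden variables, and let its edge be $e=(u,v)$. By the calculation in~\eqref{eq:match} and independence, the expected number of pairs of provers as above is
\[Y_e=\sum_\alpha y_{u,\alpha}\,y_{v,\pi_e(\alpha)} .\]
Label the vertices independently, so that each $u$ with $y_u\le M^5$ gets label $\alpha$ with probability at least $y_{u,\alpha}/M^5$. A light edge is then satisfied with probability at least $Y_e/M^{10}$. No labeling satisfies more than $M^{-12}|E|$ edges, so $\sum_{e\text{ light}}Y_e\le M^{-2}|E|$.

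The edge of a verifier is uniform and independent of its survival. So a surviving verifier has such a pair of provers with probability at most $2M^{-2}$. The expected number of surviving verifiers is $M$, which gives the bound $2/M$. Add the probabilities from Lemmas~\ref{lem:jump} and~\ref{lem:coll}.
\end{proof}

Let $p'(t)=p(t)-\Delta$ in the last quarter of round $-1$, and $p'(t)=p(t)$ at the other steps $t_0<t\le T$.

\begin{lemma}\label{lem:no}
In the NO case, every policy has $R_t\le2M^{-j}$ at each step of each round $j\ge1$, and $\sum_{t_0<t\le T}(R_t-p'(t))^+=O(\delta/M)$.
\end{lemma}
\begin{proof}
Let $j\ge1$. An arm that starts round $j$ at level at least $j$ has conditional mean at most $1/\Phi_j\le M^{-j}$. An arm at a lower level has mean $0$ unless there was an earlier jump, which has probability at most $\sum_{i>j}M^{-i}\le M^{-j}$. This proves the first claim. The same argument gives $R_t\le3/8+O(1/M)$ in round $0$.

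Now let $t$ be the $u$-th step of round $-1$, in quarter $k$. The policy has seen $\mathcal H_0$ and the signals of the first $u$ steps of round $0$. Let $I$ be the set of survivors that start round $0$ at level $0$ and receive at least $D$ shares in those $u$ steps, counting repetitions. If there is no jump, every resolved survivor is in $I$. Hence
\[R_t\le\E\max\big(\{3/8\}\cup\{X_i:i\in I\}\big)+O(1/M).\]
The set $I$ and the vectors of its arms are determined by $\mathcal H_0$ and the depths drawn in round $0$. Given these, the values $X_i$ for $i\in I$ are independent with laws $\nu_v$, so Lemma~\ref{lem:gadget} applies.

Suppose $t$ is not among the last $\delta/M$ steps of its quarter. The total number of shares in the $u$ steps then has mean at most $(k+1)D-4D/M$ and variance at most $4D$. By Chebyshev's inequality, $|I|\le k$ except with probability $O(1/M)$. Lemma~\ref{lem:gadget}(i) gives $R_t\le W_k+O(1/M)$. For $k=3$, Lemmas~\ref{lem:gadget}(iii) and~\ref{lem:triple} give $R_t\le W_3-\Delta+O(1/M)$. The $4\delta/M$ excluded steps contribute at most $1$ each.
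\end{proof}

\subsection{Step 5: From Signals to Rewards}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We first compute the gap when plays return signals. For the finite horizon objective, give weight $\omega_t=1$ to the steps $t\le T$ and weight $0$ to later steps. For the discounted objective use $\omega_t=\gamma^{t-t_0}$, which only rescales it. In both cases let $P=\sum_{t_0<t\le T}\omega_tp(t)\le2\delta$. By Lemma~\ref{lem:yes}, the optimum in the YES case is at least $P-O(\delta/M)$.

\smallskip\noindent{\em Finite horizon.} By Lemma~\ref{lem:no}, the optimum in the NO case is at most $P-\Delta\delta/4+O(\delta/M)$.

\smallskip\noindent{\em Discounted reward.} Let $k=\lceil\ln(4/\Delta)\rceil$, $\gamma=1-4k/\delta$ and $\theta=\gamma^{\delta/4}$. Then $e^{-2k}\le\theta\le\Delta/4$, so $1/\theta$ is polylogarithmic in $M$, and we may assume $\theta^4M\ge2$. A step in round $j\ge1$ has weight at most $\theta^{-4j}$. In the NO case these rounds therefore contribute $O(\delta/(\theta^4M))$ in total. Let $\Gamma\ge\theta^8\delta/4$ be the total weight of the last quarter of round $-1$. All steps after $T$ have total weight $\Gamma\theta/(1-\theta)\le\Delta\Gamma/2$, and each earns at most $1$. By Lemma~\ref{lem:no}, the optimum in the NO case is at most
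\[P-\Delta\theta^8\delta/8+O\big(\delta/(\theta^4M)\big).\]

Both $1/\Delta$ and $1/\theta$ are polylogarithmic in $M$. We can therefore fix $M$ so that, for each objective, the YES and NO bounds differ by at least $\eps_1\delta$ for an absolute constant $\eps_1>0$.

\smallskip\noindent{\em Observed rewards.} We now make the reward the only observation. Let $\xi=\delta^{-3}$. Each play independently {\em pays} with probability $\xi$. The outcome of a paying play consists of its signal and all hidden variables of the arm. The outcome of any other play is its signal. Number the possible outcomes of an arm $1,\dots,m$. Outcome number $o$ has reward $o\xi^2/m$, plus $\mu/2$ if it pays. These rewards lie in $[0,1]$. Distinct values of $\mu/2$ differ by at least $1/(4L)>\xi^2$, where $L=48b$, so the reward determines the outcome. Given the hidden variables, the rewards are i.i.d. This is an instance of the problem in Section~1.1.

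A policy for signals can be run on this instance by ignoring the extra information. Conversely, a policy for this instance defines a policy for signals, which acts as if no play ever pays. The two agree up to step $t$, except with probability at most $\xi t$. In both directions, $2/\xi$ times the expected reward at step $t$ is within $3\xi t$ of $R_t$. We have $\sum_tt\,\omega_t\le\delta^3$ for both objectives, because $T^2\le\delta^3$ and $\theta^{-4h}(1-\gamma)^{-2}\le M^h\delta^2\le\delta^3$. So after scaling by $2/\xi$, the optimum changes by at most $3$. This is less than $\eps_1\delta/4$ for all large instances, since $\delta\ge|E|$. The YES and NO bounds are $O(\delta)$, so a constant relative gap remains.

\smallskip\noindent{\em Size.} By Claim~\ref{cl:par}, $\delta$, $T$ and the number of arms are polynomial in $|E|$. Since $M$ is a constant, the hidden variables of an arm take $O(|E|Q_{h-1}2^h)$ values. A posterior is determined either by all the hidden variables, or by the revealed tags and survival bits together with the set of distinct shares seen. There are only constantly many sets of shares. So the posterior graphs have polynomial size, even if they also record the number of plays, and Bayes' rule computes them in polynomial time. The number of rounds is $K=h+2\le\log^*N+O(1)$. This proves NP-hardness.

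Finally, the gap in actual reward is at least an inverse polynomial in $N$, and so is $1-\gamma$. The value of an efficient policy can thus be estimated to a small fraction of the gap by polynomially many simulations of polynomial length. For $\eps_0$ below half the relative gap, a policy that earns $(1-\eps_0)\OPT$ would distinguish the two cases with high probability. This would give $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

\end{document}
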